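\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tF}{\widetilde F}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\begin{center}
\large \bf Birationally rigid hypersurfaces:\\ the codimension of
the complement up to a constant factor
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.5cm}

\begin{quote}
\small For large $M$, the hypersurfaces of degree $M$ in $\PP^M$
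that fail to be factorial birationally superrigid Fano varieties
are shown to have codimension at least $10^{-6}\binom{2M}{M}$ in
the $\binom{2M}{M}$-dimensional space of equations. This
codimension is less than $\frac18\binom{2M}{M}$, so the estimate
is optimal up to a constant factor. The same lower bound holds for
the failure of divisorial canonicity.

Bibliography: 20 items.
\end{quote}

AMS classification: 14E05, 14J45, 14J70

Key words: Fano hypersurface, birational rigidity, multiplier
ideal, Newton polyhedron.

\section*{Introduction}

{\bf 0.1. Statement of the main result.} We work over $\CC$. For
$M\geqslant 5$ let $\cP$ be the space of forms of degree $M$ on
$\PP=\PP^M$, and set
$$
N=\dim\cP=\binom{2M}{M}.
$$
A non-zero $f\in\cP$ defines a hypersurface $F=F(f)$, whose
anticanonical class is the hyperplane class $H$. Suppose that $F$
is irreducible, reduced, factorial and terminal. It is {\it
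birationally superrigid} if $(F,\frac1nD)$ is canonical whenever
$D$ is a general member of a linear subsystem of $|nH|$,
$n\geqslant 1$, without fixed components. It is {\it divisorially
canonical} if $(F,\frac1nD)$ is canonical for all $n\geqslant 1$
and {\it all} $D\in|nH|$. The second property implies the first.
As in \cite{P23}, we write ${\cal F}_{\rm srigid}\subset\cP$ for
the set of equations of factorial terminal birationally superrigid
hypersurfaces.

Pukhlikov \cite{P23} proved that
$$
\codim((\cP\setminus{\cal F}_{\rm srigid})\subset\cP)\geqslant
\binom{M-1}{2}+1
$$
for $M\geqslant 8$, improving the estimate $\binom{M-3}{2}+1$ of
Eckl and Pukhlikov \cite{EP}. We show that this codimension is in
fact of the same order as $N\sim 4^M/\sqrt{\pi M}$.

Below $M_0$ is a sufficiently large absolute constant and
$\varepsilon=1/320000$.\vspace{0.1cm}

{\bf Theorem 0.1.} {\it Let $M\geqslant M_0$ and let $Z\subset\cP$
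be an irreducible subvariety of codimension less than $\varepsilon
N$. For a general $f\in Z$ the hypersurface $F$ is irreducible,
reduced, factorial and terminal, its divisor class group is $\ZZ
H$, and $\codim(\Sing F\subset F)\geqslant 7$.}\vspace{0.1cm}

{\bf Theorem 0.2.} {\it Let $M\geqslant M_0$ and let $Z\subset\cP$
be an irreducible subvariety of codimension less than $10^{-6}N$.
For a very general $f\in Z$ the hypersurface $F$ is divisorially
canonical.}\vspace{0.1cm}

{\bf Theorem 0.3.} {\it For $M\geqslant M_0$ the Zariski closure
of $\cP\setminus{\cal F}_{\rm srigid}$ satisfies
$$
10^{-6}\binom{2M}{M}\leqslant
\codim\bigl(\overline{\cP\setminus{\cal F}_{\rm
srigid}}\subset\cP\bigr)\leqslant\binom{2M-3}{M}-M<
\frac18\binom{2M}{M}.
$$
The upper bound holds for every $M\geqslant 5$.}\vspace{0.1cm}

The codimension is positive for every $M\geqslant 5$ by
\cite{P23}. Hence there is an absolute constant $c>0$ such that it
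lies between $cN$ and $N/8$ for all $M\geqslant 5$.\vspace{0.3cm}

{\bf 0.2. The structure of the paper.} In \S 1 we differentiate a
divisorial valuation along a large family of hypersurfaces. This
gives a lower bound for its discrepancy, and Theorem 0.1 follows.

In \S 2 we attach to a pair $(F,D)$ a Newton polyhedron in about
$(\log M)^2$ of the coordinates. If the pair is non-degenerate
with respect to it, the Noether--Fano inequality contradicts the
bound of \S 1.

In \S 3 we show that a large family of non-canonical pairs can be
specialized to a large family of non-degenerate non-canonical
pairs. This proves Theorems 0.2 and 0.3.

We use the standard theory of multiplier ideals on normal
Gorenstein varieties (Nadel vanishing, restriction, generic
restriction, semicontinuity, Howald's theorem) and of
Castelnuovo--Mumford regularity, see \cite[Chapter 9 and Section
1.8]{L}. For toric varieties see \cite{Fu}. All numerical
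inequalities are meant for $M\geqslant M_0$.

A {\it very general} point of an irreducible variety is a point
that is generic over a countable algebraically closed field of
definition. Any finite collection of algebraic data attached to
such a point {\it spreads out}: it is a very general member of a
family of such data, whose base is irreducible and smooth over the
given variety.\vspace{0.3cm}

{\bf 0.3. General comments.} The estimates in \cite{EP,P23} come
from explicit local conditions and hypertangent divisors. The same
holds for divisorial canonicity, which was introduced in
\cite{P05} in order to study direct products; a quadratic estimate
for it is given in \cite{P15}. Superrigidity of other classes of
singular hypersurfaces was proved by de Fernex \cite{dF}, Liu and
Zhuang \cite{LZ} and Zhuang \cite{Z2}, under assumptions on the
dimension of the singular locus and on the type of the
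singularities. Such assumptions are not available here: a
subvariety $Z$ as in Theorem 0.2 may consist of hypersurfaces that
are singular in bounded codimension, or have a point of
multiplicity $M-O(1)$.

Several ingredients are borrowed. Generic projections and
degeneration to monomial ideals were applied to birational
rigidity by de Fernex, Ein and Musta\c t\u a \cite{dFEM}. The
number $W_{M-1}$ of Subsection 1.1 is the Mather log discrepancy,
used in \cite{dF}. Proposition 2.1 is a relative form of Zhuang's
method \cite{Z1} of bounding a colength by Nadel vanishing.
Approximating a divisor by a multiplier ideal of bounded
regularity is standard, see for instance \cite[Section 2]{Z2}.
Proposition 3.3 belongs to the variational study of subvarieties
of hypersurfaces, cf.\ \cite{E}; a result of the same kind for
subvarieties of low degree is due to Chen and Yang \cite{CY}.

The upper bound in Theorem 0.3 comes from the known example of a
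point of multiplicity $M-2$, see \cite{P02,Z2}. It is natural to
expect that it is the exact value of the codimension for large
$M$. We do not prove this. We also do not compute $M_0$, and,
unlike \cite{P23}, we obtain no explicit conditions that could be
tested on a given hypersurface.


\section{Factorial terminal singularities}

This section contains the proof of Theorem 0.1. It follows from an
estimate for discrepancies, Proposition 1.2, which is used again
in \S 2.\vspace{0.3cm}

{\bf 1.1. The weights of a valuation.} Let $F$ be irreducible and
reduced, and let $E$ be a prime divisor on a resolution $F^+\to
F$. Denote by $v=\ord_E$ the valuation, by $R_E$ its ring, and by
$\Omega$ the stalk of $\Omega^1_{F^+}(\log E)$ at the generic
point of $E$. The order $v$ of an element of a free $R_E$-module
is the least order of its coordinates. Thus $v(dg)\geqslant v(g)$
for every rational function $g$.

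Take a general affine chart of $\PP$ with general affine
coordinates $u_1,\dots,u_M$. The forms $du_i$ generate a submodule
of $\Omega$ of full rank. The orders
$$
w_1\geqslant w_2\geqslant\dots\geqslant w_{M-1}\geqslant 0
$$
of its elementary divisors are the {\it weights} of $E$. Modulo
the maximal ideal, the $du_i$ span a space whose dimension is that
of the centre of $E$. So the number of non-zero weights is the
codimension of the centre in $F$. Set
$$
W_i=w_{M-i}+\dots+w_{M-1}.
$$
Every exterior product of $i$ of the forms $du_l$ has order at
least $W_i$. As the coordinates are general,
$v(du_1\wedge\dots\wedge du_i)=W_i$. Define
\begin{equation}\label{A}
A(E)=v\left(\frac{du_1\wedge\dots\wedge du_{M-1}}{\partial
f/\partial u_M}\right)=W_{M-1}-v(\partial f/\partial u_M).
\end{equation}
If $F$ is normal, $A(E)-1$ is the discrepancy of $E$.

Let $l\leqslant M-1$ and let $P$ be a polynomial in $u_l$ over the
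field $\CC(u_1,\dots,u_{l-1})$, with leading term $c\,u_l^e$.
Multiplying $dP$ by $du_1\wedge\dots\wedge du_{l-1}$, we get
$v(\partial P/\partial u_l)+W_l\geqslant v(P)+W_{l-1}$. Repeating
this $e$ times gives
\begin{equation}\label{lead}
v(P)\leqslant v(c)+e\,w_{M-l}.
\end{equation}
\vspace{0.1cm}

{\bf 1.2. Polynomials of high order.} We show that it takes a
fixed proportion of conditions for a polynomial to have order
greater than $W_j$.

{\bf Proposition 1.1.} {\it Let $100\leqslant j\leqslant M-1$.
Among the polynomials in $u_1,\dots,u_j$ of degree at most $j+1$,
those of order $v>W_j$ form a subspace $V$ of codimension at least
$\frac1{39}\binom{2j+1}{j}$.}

{\bf Proof.} We may assume that $V\neq 0$. Then the restriction of
$v$ to $\CC(u_1,\dots,u_j)$ is non-trivial, hence equal to
$e\cdot\ord_{E'}$ for a prime divisor $E'$ over ${\mathbb A}^j$.
Logarithmic forms pull back to logarithmic forms, so $W_j$ is at
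least $e$ times the log discrepancy of $E'$. Therefore the base
ideal of $V$ has log canonical threshold less than 1.

Set $r=j+1$. Regard $V$ as a space of forms of degree $r$ in $r$
variables and degenerate it to its initial monomial subspace. By
semicontinuity the threshold on $\PP^j$ remains less than 1. By
Howald's theorem there is $\omega\in{\mathbb R}^r$ such that
$\omega\cdot\alpha>\sum\omega_i$ for all exponents $\alpha$ in the
initial subspace. Since $|\alpha|=r$, we may shift the $\omega_i$
by a constant so that $\sum\omega_i=0$.

Let $\alpha$ be uniformly distributed among all $\binom{2r-1}{r}$
exponents of degree $r$, and put $X=\omega\cdot\alpha$. It is
enough to prove that ${\rm Pr}(X<0)\geqslant 1/39$. For
$b\in\ZZ^r_{\geqslant 0}$ with $|b|=l$, the sum of
$\prod\binom{\alpha_i}{b_i}$ over all $\alpha$ is the coefficient
of $x^r$ in $x^l(1-x)^{-l-r}$. Hence
$$
{\bf E}\,e^{tX}=\sum_l\rho_l\,h_l(e^{t\omega_1}-1,\dots,
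e^{t\omega_r}-1),\qquad
\rho_l=\binom{2r-1}{r-l}\Big/\binom{2r-1}{r}\in[0,1],
$$
where $h_l$ is the complete symmetric polynomial. Put
$p_i=\sum_l\omega_l^i$, so $p_1=0$. We have $\rho_1=1$ and
$\rho_2=(r-1)/(r+1)$, whence ${\bf E}X=0$ and ${\bf
E}X^2=(1+\rho_2)p_2$.

The polynomials $h_l$ have positive coefficients when expressed in
power sums. So ${\bf E}X^4$ is a combination of $p_4$ and $p_2^2$
whose coefficients are non-decreasing in every $\rho_l$. If all
$\rho_l$ are replaced by 1, the generating function becomes
$\prod(2-e^{t\omega_i})^{-1}$. As
$-\log(2-e^t)=t+t^2+t^3+\frac{13}{12}t^4+\dots$, we get
$$
{\bf E}X^4\leqslant 26p_4+12p_2^2\leqslant 38p_2^2.
$$
Finally, H\"older's inequality gives $({\bf E}X^2)^3\leqslant({\bf
E}|X|)^2\,{\bf E}X^4$. Since ${\bf E}X=0$, the Cauchy inequality
gives $({\bf E}|X|)^2\leqslant 4\,{\bf E}X^2\cdot{\rm Pr}(X<0)$.
Thus
$$
{\rm Pr}(X<0)\geqslant\frac{({\bf E}X^2)^2}{4\,{\bf E}X^4}
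\geqslant\frac{(1+\rho_2)^2}{152}\geqslant\frac1{39}.
$$
Q.E.D.\vspace{0.3cm}

{\bf 1.3. Discrepancies in a large family.} Let $Z\subset\cP$ be
irreducible of codimension less than $\varepsilon N$, and let
$f\in Z$ be very general. Reducible forms make up a set of
dimension at most $\frac12N+M+1$, so $F$ is irreducible and
reduced.

{\bf Proposition 1.2.} {\it Let $y_1,y_2$ be any two of the
standard homogeneous coordinates on $\PP$. For every prime divisor
$E$ over $F$ and every $s\in\{0,1,2\}$,}
\begin{equation}\label{lower}
A(E)\geqslant\sum_{i=1}^sv(y_i)+w_{s+1}+\dots+w_6.
\end{equation}

{\bf Proof.} We have
$$
\frac1{39}\binom{2M-13}{M-7}=\frac1{78}\binom{2M-12}{M-6}
\geqslant\frac{N}{78\cdot 4^6}>\varepsilon N.
$$
By Proposition 1.1 with $j=M-7$, the tangent space
$T_fZ\subset\cP$ contains a form $h$ with $v(h)\leqslant W_{M-7}$.

Spread out $(F^+,E)$ and restrict the family to a suitable smooth
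curve with local parameter $t$. We obtain equations
$f_t=f+th+\cdots$ and a smooth family $({\cal F}^+,{\cal E})$ of
resolutions with a divisor, in which the orders $v(y_i)$ are
constant. The restriction of $\Omega^1_{{\cal F}^+}(\log{\cal E})$
to $\mathop{\rm Spec}R_E$ is isomorphic to $\Omega\oplus R_E\,dt$.
In this module
$$
\sum_i\frac{\partial f}{\partial u_i}\,du_i+h\,dt=0.
$$
Therefore $du_1\wedge\dots\wedge du_M$ has order $v(h)+A(E)$.

Now view $y_1,y_2$ as affine linear functions on the chart. Up to
a non-zero constant, the same form equals
$$
dy_1\wedge\dots\wedge dy_s\wedge du_1\wedge\dots\wedge du_{M-s}.
$$
Here $dy_i$ has order at least $v(y_i)$. The product of the $du_i$
has order at least $W_{M-s-1}$, because $dt$ occurs at most once
in each term. Hence
$$
v(h)+A(E)\geqslant\sum_{i\leqslant s}v(y_i)+W_{M-s-1},
$$
and (\ref{lower}) follows. Q.E.D.

{\bf Proof of Theorem 0.1.} Suppose that the centre of $E$ lies in
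$\Sing F$ and has codimension at most 6. Then $w_7=0$ and
$v(\partial f/\partial u_M)>0$. By (\ref{A}) we get
$A(E)<w_1+\dots+w_6$, contrary to (\ref{lower}). So $\codim(\Sing
F\subset F)\geqslant 7$. By Grothendieck's theorem \cite[XI,
3.14]{SGA} the affine cone over $F$ is factorial. Hence $F$ is
factorial with class group $\ZZ H$. For exceptional $E$ we have
$A(E)\geqslant w_1+w_2\geqslant 2$, so $F$ is terminal.
Terminality and the bound on $\Sing F$ are constructible
conditions, so they hold for a general $f\in Z$. Q.E.D.


\section{Birational superrigidity: non-degenerate pairs}

Here we exclude maximal singularities of the pairs $(F,D)$ that
satisfy a toric non-degeneracy condition. From now on
$$
k=\lceil(\log M)^2\rceil,\qquad\lambda=\lfloor 0.8M\rfloor,
\qquad\kappa=M/20.
$$
For a divisor $E$ over $F$ we put $\bar
w=(w_3+\dots+w_k)/(k-2)$.\vspace{0.3cm}

{\bf 2.1. A comparison of orders.} The next fact allows us to
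ignore what happens in large codimension.

{\bf Proposition 2.1.} {\it Let $F$ be irreducible and reduced and
let $I\subset\cO_{\PP}$ be an $(M+\lambda)$-regular ideal sheaf
with $I\cO_F\neq 0$. Suppose that a form $g$ belongs to $I$
outside a closed set $S\subset\PP$ with $\dim S<M-k$. Then for
every prime divisor $E$ over $F$}
$$
v(I)\leqslant v(g)+1.9M\bar w.
$$

{\bf Proof.} Set $t=v(I)-v(g)$ and assume that $t>0$. Then the
centre of $E$ lies in $S$, so $w_k>0$. Put $d_0=M+\lambda$,
$j=M-k-1$ and
$$
R=R_E\cap\CC(u_1,\dots,u_j).
$$
This is a discrete valuation ring or a field. Treating
$u_1,\dots,u_j$ as elements of $R$ and $u_{j+1},\dots,u_M$ as
affine coordinates, we get a morphism $\PP^{k+1}_R\to\PP$. The
hyperplane at infinity of $\PP^{k+1}_R$ is $\Lambda_R$, where
$\Lambda\subset\PP$ is a general $k$-plane. In particular
$\Lambda\cap S=\emptyset$. Let $I_R$ be the ideal sheaf generated
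by $I$ on $\PP^{k+1}_R$.

We claim that $H^1(I_R(d_0))=0$. By regularity, $\cO_{\PP}/I$ has
a resolution
$$
\dots\to C_1\to C_0\to\cO_{\PP},\qquad
C_i=\cO(-d_0-i)^{\oplus b_i}.
$$
It remains acyclic on the general plane $\Lambda$, hence on
$\Lambda_R$. By Nakayama's lemma its pull-back to $\PP^{k+1}_R$ is
acyclic near the Cartier divisor $\Lambda_R$. So the homology
sheaves of the pulled back complex $C_\bullet\to I_R\to 0$ are
supported on a closed set disjoint from $\Lambda_R$. Such a set is
finite over $R$, and these sheaves have no higher cohomology. As
$C_0\to I_R$ is onto and $H^{i+1}(C_i(d_0))=0$ for all $i\geqslant
0$, the claim follows.

The sheaf $\cO/(I_R:g)$ is supported over $S$, hence away from
$\Lambda_R$. Multiplication by $g$ embeds it in $(\cO/I_R)(d_0)$.
By the claim, its module of sections
$$
V=R[u_{j+1},\dots,u_M]/(I_R:g)
$$
is a subquotient of a free $R$-module of rank
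$b=\binom{d_0+k+1}{k+1}$. Since $R$ is a principal ideal domain,
every subquotient of $V$ is generated by $b$ elements.

All elements of $I_R:g$ have order at least $t$, so $V$ maps to
$R_E/\{v\geqslant t\}$. Let $V'$ be the submodule of the image
generated by the monomials
$$
u_{M-3}^{\alpha_3}\cdots u_{M-k}^{\alpha_k},\qquad
\sum_{i=3}^k\alpha_iw_i\leqslant\Bigl(1-\frac1k\Bigr)t,
$$
and let $\nu$ be their number. Order them lexicographically.
Suppose that an $R$-linear combination of them vanishes in $V'$.
Applying (\ref{lead}) to one variable after another, we see that
its leading coefficient has order at least $t/k$.

If $R$ is a field, this gives $\nu\leqslant b$. Otherwise let $e$
be the order of a uniformizer of $R$. Then $V'$ has a filtration
with $\nu$ quotients, each of length at least $\lceil
t/(ke)\rceil$, while the length of $V'$ is at most $b\lceil
t/e\rceil$. In both cases $\nu\leqslant kb$.

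On the other hand, $\nu$ is at least the volume of the
corresponding simplex:
$$
\nu\geqslant\frac{((1-1/k)t)^{k-2}}{(k-2)!\,w_3\cdots w_k}
\geqslant\frac{(t/\bar w)^{k-2}}{3\,(k-2)!}.
$$
Hence $(t/\bar w)^{k-2}\leqslant(d_0+k+1)^{k+1}$. By the choice of
$k$ this gives $t/\bar w\leqslant(1.8+o(1))M$.
Q.E.D.\vspace{0.3cm}

{\bf 2.2. Toric models and regular equations.} Divide the standard
homogeneous coordinates into two groups, $y=(y_1,\dots,y_k)$ and
$z=(z_0,\dots,z_{M-k})$, and set $\Pi=\{y=0\}\cong\PP^{M-k}$. A
smooth projective subdivision of the orthant ${\mathbb
R}^k_{\geqslant 0}$ defines a toric modification of ${\mathbb
A}^k_y$. Take its product with ${\mathbb A}^{M-k+1}_z$, remove the
preimage of the origin and divide by scalars. We obtain a smooth
projective toric variety with a birational morphism
$$
\pi\colon\tP\to\PP,
$$
which we call a {\it model}. The primitive vectors $\rho$ of the
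rays give divisors $T_\rho$ on $\tP$. Put $T=\sum T_\rho$.

Each cone $\tau$ gives a {\it stratum} $O_\tau\subset\tP$. It is
the quotient of an open set $U_\tau\subset\{y_1\cdots y_k\neq
0\}\subset\PP$ by the free action of the subtorus of $(\CC^*)^k$
associated with $\tau$. For a maximal cone $\sigma$ we have
$O_\sigma\cong\Pi$.

Let $\psi\geqslant 0$ be a function on the orthant that is linear
and integral on each cone. Put $T_\psi=\sum\psi(\rho)T_\rho$. If
$\psi(\omega)=\beta\cdot\omega$ on a maximal cone $\sigma$, we
call $\beta\in\ZZ^k$ the {\it slope} of $\psi$ on $\sigma$ and
write $|\beta|=\sum\beta_i$. We need three standard facts.

\begin{itemize}
\item The class $eH-T_\psi$ has degree $e-|\beta|$ on
$O_\sigma\cong\Pi$.

\item A section of $eH-T_\psi$ is a form of degree $e$. Let
$\omega$ be in the relative interior of $\tau$, and give $y_i$
weight $\omega_i$ and $z$ weight 0. The restriction of the section
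to $O_\tau$ pulls back on $U_\tau$ to the part of the form of
weight $\psi(\omega)$.

\item If $\psi$ is concave, it is the minimum of its linear
pieces. Then all its slopes lie in $\ZZ^k_{\geqslant 0}$ and
satisfy $T_\psi\leqslant\pi^*\ddiv(y^\beta)$. If moreover
$e\geqslant|\beta|$ for all slopes, then $eH-T_\psi$ is globally
generated, and so has no higher cohomology.
\end{itemize}

Write $f=\sum y^\alpha f_\alpha(z)$. Let $\fp$ be the ideal
generated by the monomials $y^\alpha$ with $f_\alpha\neq 0$; it
may be the unit ideal. Put
$$
p(\omega)=\min\{\alpha\cdot\omega\mid y^\alpha\in\fp\},
$$
and let $f_\omega$ be the part of $f$ of weight $p(\omega)$. We
call $f$ {\it regular} if the minimal generators $y^\alpha$ of
$\fp$ satisfy the following conditions:\vspace{0.1cm}

(R1) $|\alpha|\leqslant\kappa$;

(R2) their coefficients $f_\alpha$ are irreducible;

(R3) their coefficients $f_\alpha$ are linearly
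independent.\vspace{0.1cm}

We only use models on whose cones $p$ is linear. On such a model
$f$ defines a divisor $\tF\sim MH-T_p$.

{\bf Proposition 2.2.} {\it If $f$ is regular, then $\tF$ cuts out
an irreducible reduced divisor on the closure of every stratum.}

{\bf Proof.} The divisor $\tF$ contains no stratum. So it is
enough to show that each $f_\omega$ is the product of a monomial
in $y$ and an irreducible form of degree greater than 1.

For a strictly positive weight $\omega'$, the initial form
$(f_\omega)_{\omega'}$ is a sum of terms $y^\alpha f_\alpha$ with
$y^\alpha$ minimal generators of $\fp$. For generic $\omega'$
there is a single term. By (R2), $f_\alpha$ then divides the
initial form of an irreducible factor $h_1$ of $f_\omega$. By
(R1), $\deg h_1>M/2$, so $h_1$ does not depend on $\omega'$.

Write $f_\omega=h_1h_2$. Every generic initial form of $h_2$ is a
monomial in $y$. Taking $\omega'$ close to $(1,\dots,1)$, we see
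that all terms of $h_2$ have degree $\deg h_2$ in $y$, that is,
$h_2\in\CC[y]$. So $h_2$ divides
$(f_\omega)_{(1,\dots,1)}=\sum y^\alpha f_\alpha$. If $h_2$ were
not a monomial, it would vanish at some $c\in(\CC^*)^k$. Then
$\sum c^\alpha f_\alpha=0$, contrary to (R3). Q.E.D.\vspace{0.3cm}

{\bf 2.3. The Newton function of a pair.} Assume that $f$ is
regular and $F$ is normal. By Proposition 2.2 the hypersurface
$\tF$ is smooth at the generic points of its intersections with
the strata. In particular it is normal.

Let $D\in|nH|$. Consider the multiplier ideal
$$
\fc={\cal J}\Bigl(F,\frac{\lambda M+1}{n}D\Bigr).
$$
By Nadel vanishing, $H^i(\fc(l))=0$ for $i>0$ and $l>\lambda M$.
Hence $\fc(d)$ is globally generated for $d=(\lambda+1)M$.

Let $\omega=\sum c_i\rho_i$ lie in a maximal cone $\sigma$ with
rays $\rho_i$. Local equations of the $T_{\rho_i}$ form a regular
system of parameters on $\tF$ at the generic point of $\tF\cap
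O_\sigma$. Let $v_\omega$ be the monomial valuation that gives
them the weights $c_i$. Since $\tF$ meets each closed stratum in a
prime divisor, $v_\omega$ depends neither on $\sigma$ nor on the
model. Set
$$
m(\omega)=v_\omega(\fc)\geqslant 0.
$$
On each cone, $m$ is a minimum of finitely many integral linear
functions. Refine the model so that $m$ is linear on each cone.
Then
$$
\fc\,\cO_{\tF}=\fc'\cdot\cO_{\tF}(-T_m),
$$
where the ideal sheaf $\fc'$ does not vanish identically on any
$\tF\cap\overline O_\tau$.

The function $m$ need not be concave, but it is nearly so. Define
the {\it Newton function} of the pair by
$$
\varphi=m+sp,\qquad s=\lceil d/(M-2\kappa)\rceil.
$$

{\bf Proposition 2.3.} {\it The function $\varphi$ is concave, and
its slopes $\beta$ satisfy $|\beta|\leqslant d+s\kappa$.}

{\bf Proof.} Let $\alpha_\sigma$ and $\mu_\sigma$ be the slopes of
$p$ and $m$ on $\sigma$, and put $L=dH-T_m$. The restriction of
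$L$ to each $\tF\cap\overline O_\tau$ has a non-zero section.
Taking for $\tau$ a maximal cone, we get $|\mu_\sigma|\leqslant
d$. Together with (R1) this bounds the slopes of $\varphi$.

Let $\tau=\sigma\cap\sigma'$ be a wall between two maximal cones.
Then $\overline O_\tau$ is a $\PP^1$-bundle over $\Pi$ with
disjoint sections $O_\sigma$ and $O_{\sigma'}$. Over a general
line in $\Pi$ we get a ruled surface with fibre $l$ and disjoint
sections $C$, $C'$. On this surface
$$
L\equiv(L\cdot l)C'+(L\cdot C)l,\qquad
\tF\equiv(\tF\cdot l)C+(\tF\cdot C')l,
$$
and therefore
\begin{equation}\label{wall}
0\leqslant L\cdot\tF=(L\cdot l)(M-|\alpha_{\sigma'}|)
+(d-|\mu_\sigma|)(\tF\cdot l).
\end{equation}
Here $\tF\cdot l\geqslant 0$, as $p$ is concave. Put
$$
s^*=\max_\sigma\frac{d-|\mu_\sigma|}{M-\kappa}\geqslant 0.
$$
By (\ref{wall}) and (R1), $(L+s^*\tF)\cdot l\geqslant 0$ for every
wall. This means that $m+s^*p$ is concave.

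This function is non-negative, so its slopes are non-negative.
Hence $-|\mu_\sigma|\leqslant s^*\kappa$ for all $\sigma$. We get
$s^*(M-\kappa)\leqslant d+s^*\kappa$, that is, $s^*\leqslant s$.
So $\varphi$ is concave. Q.E.D.

Put $d'=\lfloor 1.1\lambda M\rfloor$, so that $d'\geqslant
d+(s+1)\kappa+M$, and set
$$
L'=d'H-T_\varphi-T_p.
$$
The classes $L'-\tF=(d'-M)H-T_\varphi$ and $L'-L=(d'-d)H-(s+1)T_p$
are globally generated, and $H^1(L'-\tF)=0$. Let ${\mathfrak
b}\subset\cO_{\tP}$ be the preimage of $\fc'$. The exact sequence
$$
0\to\cO(L'-\tF)\to{\mathfrak b}(L')\to\fc'(L')\to 0
$$
shows that ${\mathfrak b}(L')$ is globally generated. Let $G$ be
the divisor of a general section of it. It contains none of the
varieties $\tF\cap\overline O_\tau$.

We call the pair $(F,D)$ {\it non-degenerate} (on the chosen
model) if the image in $\PP$ of the non-log-canonical locus of
\begin{equation}\label{pair}
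\Bigl(\tP,\;T+\tF+\frac1MG\Bigr)
\end{equation}
has dimension less than $M-k$.\vspace{0.3cm}

{\bf 2.4. Exclusion of maximal singularities.} We now combine the
results above.

{\bf Proposition 2.4.} {\it Let $f$ be a very general point of an
irreducible subvariety of $\cP$ of codimension less than
$\varepsilon N$. If $f$ is regular, $D\in|nH|$ and $(F,D)$ is
non-degenerate, then $(F,\frac1nD)$ is canonical.}

{\bf Proof.} Suppose that an exceptional divisor $E$ satisfies the
Noether--Fano inequality $v(D)>n(A-1)$, where $A=A(E)$. Then
\begin{equation}\label{vc}
v(\fc)\geqslant\Bigl\lfloor\frac{\lambda M+1}{n}v(D)\Bigr\rfloor
-(A-1)\geqslant\lambda M(A-1).
\end{equation}
Renumber the $y_i$ so that $v(y_1)\geqslant
v(y_2)\geqslant\dots\geqslant v(y_k)$.

By Theorem 0.1 the divisor $H_1=F\cap\{y_1=0\}$ is prime. By
(\ref{lower}) with one coordinate, $A\geqslant v(y_1)+1$. So
$D\neq nH_1$, and $H_1$ occurs in $D$ with multiplicity less than
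$n$. For the first basis vector $e_1$ we obtain
$$
p(e_1)=0,\qquad
\varphi(e_1)=m(e_1)=\ord_{H_1}\fc\leqslant\lambda M.
$$
Let $\alpha$ and $\beta$ be the slopes of $p$ and $\varphi$ on a
maximal cone containing $e_1$. Consider the monomial
$$
g=y^\alpha\prod_{i=1}^ky_i^{\max(\lceil\beta_i/M\rceil-1,\,0)}.
$$
The exponent of $y_1$ in $g$ is at most $\lambda-1$, and $\deg
g\leqslant\kappa+1.1\lambda\leqslant 2(\lambda-1)$. Therefore
\begin{equation}\label{vg}
v(g)\leqslant(\lambda-1)(v(y_1)+v(y_2)).
\end{equation}

Let $S\subset\PP$ be the image of the non-log-canonical locus of
(\ref{pair}). Let $E'$ be a prime divisor over $F$ whose centre is
not contained in $S$, and put $v'=\ord_{E'}$. We have
$$
K_{\tP}+T+\tF=\pi^*\bigl(K_{\PP}+F+\ddiv(y_1\cdots y_k)\bigr)-T_p.
$$
By adjunction, $(\tF,(T+\frac1MG)|_{\tF})$ is log canonical at the
generic point of the centre of $E'$. Hence
$$
\frac1Mv'(\fc')\leqslant\frac1Mv'(G)\leqslant
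A(E')-v'(y_1\cdots y_k)+v'(T_p).
$$
Add $\frac1Mv'(T_m)$ to both sides, and use
$T_p\leqslant\pi^*\ddiv(y^\alpha)$ and $T_m\leqslant
T_\varphi\leqslant\pi^*\ddiv(y^\beta)$. We get
$$
\frac1Mv'(\fc)\leqslant A(E')+v'(g).
$$
The right hand side is positive. So for $0<\gamma<1/M$ the form
$g$ belongs to the multiplier ideal ${\cal I}={\cal
J}(F,\fc^\gamma)$ outside $S$.

Take $\gamma$ close to $1/M$. Then (\ref{vc}) gives
$$
v({\cal I})\geqslant\lambda(A-1)-A=(\lambda-1)(A-1)-1.
$$
Since $\gamma d<\lambda+1$, Nadel vanishing gives $H^i({\cal
I}(l))=0$ for $i>0$ and $l\geqslant\lambda$. Hence the preimage of
${\cal I}$ in $\cO_{\PP}$ is $(M+\lambda)$-regular. By Proposition
2.1 and (\ref{vg}),
$$
(\lambda-1)(A-1)-1\leqslant(\lambda-1)(v(y_1)+v(y_2))+1.9M\bar w.
$$
Dividing by $\lambda-1$ gives
$$
A\leqslant v(y_1)+v(y_2)+1.1+2.4\bar w.
$$

Put $w=w_3+w_4+w_5+w_6$, so that $4\bar w\leqslant w$. Comparing
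with (\ref{lower}) for two coordinates, we find $w\leqslant
1.1+0.6w$. Thus $w\leqslant 2$ and $w_5=0$: the centre $B$ of $E$
has codimension at most 4 in $F$.

Since $\codim(\Sing F\subset F)\geqslant 7$, the variety $F$ is
smooth at the generic point of $B$, and so $\mult_BD>n$. For the
same reason $B$ contains a complete irreducible curve $C$ disjoint
from $\Sing F$. But Pukhlikov's inequality \cite[Chapter 2, Lemma
2.1 and Proposition 2.3]{P13}, in the form used in
\cite[Proposition 2.1]{P23}, says that $\mult_CD\leqslant n$ for
every such curve. This is a contradiction. Q.E.D.


\section{Codimension of the complement}

We now prove Theorems 0.2 and 0.3. A family of non-canonical pairs
will be modified step by step until Proposition 2.4 applies to it.
The loss of dimension at each step is measured in terms of
$$
Q=2^{-M/30}N.
$$
We use the inequality $\binom{2M-i}{M}\leqslant 2^{-i}N$ for
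$0\leqslant i\leqslant M$.\vspace{0.3cm}

{\bf 3.1. Families of non-canonical pairs.} Fix $n\geqslant 1$.
The pairs $(F,D)$ with $D\in\PP(H^0(\cO_F(n)))$ form a projective
bundle ${\cal D}_n$ over $\PP(\cP)$. Let ${\cal B}_n\subset{\cal
D}_n$ be the closure of the constructible set of pairs for which
$F$ is normal and $(F,\frac1nD)$ is not canonical. It is invariant
under linear changes of coordinates.

{\bf Proposition 3.1.} {\it If $(F_0,D_0)\in{\cal B}_n$ and $F_0$
is normal, then $(F_0,\frac1nD_0)$ is not canonical.}

{\bf Proof.} We use three facts on minimal log discrepancies of a
pair $(X,\Delta)$, where $X$ is a normal local complete
intersection and $\Delta$ is an effective ${\mathbb Q}$-Cartier
divisor.

\begin{itemize}
\item The function $x\mapsto\mld_x(X,\Delta)$ is lower
semicontinuous \cite[Theorem 1.2]{EM}.

\item For a normal Cartier divisor $X_0\ni x$ not contained in
$\Delta$, we have $\mld_x(X_0,\Delta|_{X_0})=\mld_x(X,X_0+\Delta)$
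\cite[Theorem 1.1]{EM}.

\item At a general closed point of a subvariety $B$, the minimal
log discrepancy equals $\dim B$ plus its value at the generic
point of $B$ \cite[Section 2]{A}.
\end{itemize}

Include $(F_0,\frac1nD_0)$ in a family $(X,\Delta)$ over a smooth
curve, with normal fibres and non-canonical general fibre. There
is a non-canonical centre $B\subset X$ that dominates the curve
and has dimension $b+1$, where $b\leqslant\dim F_0-2$. Then
$\mld_x(X,\Delta)<b+2$ for a general $x\in B$, hence for all $x\in
B$. So $\mld_x(F_0,\frac1nD_0)<b+1$ for all points $x$ of the
$b$-dimensional set $B\cap F_0$. At a generic point of that set
the minimal log discrepancy is less than 1. Q.E.D.

By a {\it family} we mean an irreducible closed subset
$\cZ\subset{\cal B}_n$. Let $Z\subset\cP$ be the affine cone over
its image. We apply the notions of \S 2 to $\cZ$ by applying them
to a very general member. In particular $\cZ$ has an ideal $\fp$,
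and $Z\subset\fp\cap\cP$. Put
$$
\Psi(\cZ)=3\codim(Z\subset\cP)-2\codim(\fp\cap\cP\subset\cP)
\geqslant\codim(Z\subset\cP).
$$
The family is {\it large} if $\Psi(\cZ)+3Q<\varepsilon N$. For a
second family $\cZ_0$ we write $Z_0$, $\fp_0$, $m_0$,
$\varphi_0$.\vspace{0.3cm}

{\bf 3.2. Violation of the regularity conditions.} If one of
(R1)--(R3) fails, the ideal $\fp$ can be made smaller at a small
cost.

{\bf Proposition 3.2.} {\it If a large family $\cZ$ is not
regular, there is a family $\cZ_0$ with $\fp_0\subsetneq\fp$ and
$\Psi(\cZ_0)\leqslant\Psi(\cZ)+3Q$.}

{\bf Proof.} Let $y^\alpha$ be a minimal generator of $\fp$, and
let $N_\alpha$ be the dimension of the space of forms in $z$ of
degree $M-|\alpha|$. Let $\delta$ be the dimension of the image of
$Z$ under $f\mapsto f_\alpha$. The fibre of this map over zero
contains the origin. So it has a component $Z_0$ of dimension at
least $\dim Z-\delta$. If this number is positive, $Z_0$ comes
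from a family $\cZ_0\subset\cZ$. We have $y^\alpha\notin\fp_0$,
and so
$$
\Psi(\cZ_0)\leqslant\Psi(\cZ)+3\delta-2N_\alpha.
$$

If (R1) fails for $\alpha$, then $\delta\leqslant
N_\alpha\leqslant 2^{-\kappa}N\leqslant Q$, and we are done.

Suppose that (R1) holds and (R2) fails for $\alpha$. Among
reducible forms, those with a linear factor make up the largest
family. So
$$
\delta\leqslant\frac{M}{2M-k}N_\alpha+M+1\leqslant\frac23N_\alpha,
$$
and $\Psi$ does not increase.

Finally, suppose that (R3) fails. There are at most $(M+1)^k$
minimal generators. So some fixed non-trivial relation $\sum
c_\alpha f_\alpha=0$ holds on an irreducible subcone of $Z$ of
codimension at most $(M+1)^k\leqslant Q$. Take the limit of this
subcone under a generic one-parameter subgroup of $(\CC^*)^k$, and
let $Z_0$ be a component of the limit. It has the same dimension
and lies in $\fp\cap\{f_\alpha=0\}$ for one of the minimal
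generators. As ${\cal B}_n$ is projective and invariant, $Z_0$
comes from a family. Q.E.D.\vspace{0.3cm}

{\bf 3.3. Log canonical centres of low degree.} The next fact is
the key to the treatment of degenerate pairs.

{\bf Proposition 3.3.} {\it Let $Y_x\subset\PP$, $x\in X$, be a
flat family of irreducible subvarieties of codimension $c\leqslant
k$ over an irreducible variety $X$. Suppose that for every $x$
there is an effective ${\mathbb Q}$-divisor $\Theta$ of degree at
most $1.88M$ such that $Y_x$ is a component of the non-klt locus
of $(\PP,\Theta)$, and this pair is log canonical at the generic
point of $Y_x$. Then there is an irreducible locally closed subset
$X_1\subset X$ of codimension at most $Q$ such that}
$$
\dim\bigcup_{x\in X_1}Y_x\leqslant M-c+1.
$$

{\bf Proof.} We may assume that $c\geqslant 2$. Put $\delta=\deg
Y_x$. On a general $c$-plane $P$, the $\delta$ points of $Y_x\cap
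P$ are isolated zeros of the multiplier ideal of $\Theta|_P$. By
Nadel vanishing they impose independent conditions on forms of
degree $2M-c$. So $\delta\leqslant(2M)^k$.

Let $\Gamma$ be the section of $Y_x$ by a general $(c+1)$-plane
$P'$, and let $\nu\colon\Gamma^+\to\Gamma$ be its normalization.
The curve $\Gamma$ is a log canonical centre of
$(P',\Theta|_{P'})$. By the adjunction formula for such centres
\cite[Theorem 1.2]{FH}, which extends Kawamata's subadjunction,
the class $\nu^*(K_{P'}+\Theta|_{P'})-K_{\Gamma^+}$ is the sum of
an effective and a nef class. Hence the globally generated bundle
of rank $c$
$$
{\cal N}=(\nu^*T_{P'}/T_{\Gamma^+})/\mbox{torsion}
$$
satisfies
\begin{equation}\label{normal}
\deg{\cal N}\leqslant\deg K_{\Gamma^+}+(c+2)\delta\leqslant
1.88M\delta.
\end{equation}

Fix a general $c$-plane $P$ and a linear projection having $P$ as
a fibre. Shrink $X$ so that near each point of $Y_x\cap P$ the
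variety $Y_x$ is the graph of $c$ functions of $M-c$ variables.
Put $\mu=\lfloor 0.95M\rfloor$. Associate with $x$ the unordered
collection of the $\delta$ jets of order $\mu-1$ of these graphs.
This maps $X$ to a variety of dimension at most
$$
c\,\delta\binom{M+\mu}{M}\leqslant k(2M)^k2^{-M/20}N\leqslant Q.
$$
Let $X_1$ be a component of a general fibre.

Take a general $P'\supset P$ and a general $x\in X_1$. Near $x$
the curves $Y_x\cap P'$ admit a simultaneous normalization. So
tangent vectors to $X_1$ define sections of ${\cal N}$. These
vanish to order at least $\mu$ at the $\delta$ points of
$\Gamma\cap P$.

Suppose that two of them are generically independent. Together
with $c-2$ general sections they give a non-zero section of
$\det{\cal N}$ with at least $2\mu\delta$ zeros. This contradicts
(\ref{normal}). So the curves $Y_x\cap P'$, $x\in X_1$, sweep out
at most a surface. The planes $P'\supset P$ form a space of
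dimension $M-c-1$, and the claim follows. Q.E.D.\vspace{0.3cm}

{\bf 3.4. Degenerate pairs.} Let ${\mathbb B}$ be the connected
solvable group of the transformations
$$
y_i\mapsto t_iy_i,\qquad z\mapsto A_1z+A_2y,
$$
where $t_i\in\CC^*$, the matrix $A_1$ is invertible and upper
triangular, and $A_2$ is arbitrary. It preserves every ideal
generated by monomials in $y$, and it preserves regularity. It
acts on every model and preserves the strata.

A stratum that does not lie over $\Pi$ is a single orbit. If a
stratum lies over $\Pi$, its part over the open orbit in $\Pi$ is
a single orbit. Since $\dim\Pi=M-k$, we conclude:\vspace{0.1cm}

$(*)$ {\it a ${\mathbb B}$-invariant irreducible closed subset of
$\tP$ whose image in $\PP$ has dimension at least $M-k$ is the
closure of a stratum.}\vspace{0.1cm}

{\bf Proposition 3.4.} {\it Let $\cZ$ be a large regular family
whose very general member is degenerate. Then there is a family
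$\cZ_0$ with $\fp_0\subset\fp$ and
$\Psi(\cZ_0)\leqslant\Psi(\cZ)+3Q$ that has the following
property: if $\fp_0=\fp$ and $\cZ_0$ is regular, then
$\varphi_0\geqslant\varphi$ and $\varphi_0\neq\varphi$.}

{\bf Proof.} {\it Step 1: a centre.} Take a very general member
$(F,D)$. There is a scheme point $\eta\in\tP$ at which
(\ref{pair}) is not log canonical, with
$\dim\pi(\overline\eta)\geqslant M-k$. Let $O=O_\tau$ be the
stratum containing $\eta$. By inversion of adjunction, the log
canonical threshold $\theta$ of $(\tF+\frac1MG)|_O$ at $\eta$ is
less than 1. Let $Y\ni\eta$ be a component of the non-klt locus of
$$
\Bigl(O,\;\theta\bigl(\tF+\tfrac1MG\bigr)|_O\Bigr).
$$
This pair is log canonical at the generic point of $Y$. We have
$\dim\pi(Y)\geqslant M-k$, so $\codim(Y\subset O)\leqslant k$.
Both coefficients of the boundary are less than 1. By Bertini's
theorem, one of the following holds:\vspace{0.1cm}

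(a) $Y\subset\Sing(\tF\cap O)$;

(b) $Y\subset\tF$ and $\fc'$ vanishes on $Y$.\vspace{0.1cm}

The preimage of $Y$ in $U_\tau\subset\PP$ is irreducible. The
boundary pulls back to the restriction of a ${\mathbb Q}$-divisor
on $\PP$ of degree at most
$$
M+d'/M\leqslant M+1.1\lambda\leqslant 1.88M.
$$

{\it Step 2: a subfamily.} Spread out these data over an
irreducible variety $X$ that dominates $\cZ$ and is smooth over
$\PP(Z)$. We may assume that all members are regular and have the
same $\fp$, $m$, $O$ and the same case (a) or (b). Apply
Proposition 3.3 to the closures in $\PP$ of the preimages of the
centres $Y_x$. We obtain $X_1\subset X$ whose image in $\PP(Z)$
has codimension at most $Q$. Moreover, all $Y_x$ with $x\in X_1$
lie in one irreducible closed set $V\subset\overline O$ with
$$
\dim V\leqslant\dim Y+1.
$$

{\it Step 3: a limit.} Apply Borel's fixed point theorem to the
closure of the orbit of $V$ in the Chow variety of $\tP$. We get a
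punctured curve $b_t$ in ${\mathbb B}$ such that $b_tV$ tends to a
${\mathbb B}$-invariant cycle $V_0$ as $t\to 0$.

Take the closure of the set of points $(b_t(F_x,D_x),t)$, $x\in
X_1$, and its fibre over $t=0$. This fibre lies in ${\cal B}_n$.
Since ${\cal D}_n$ is projective, it has a component $\cZ_0$ with
$\dim Z_0\geqslant\dim Z-Q$. As $\fp$ is invariant,
$\fp_0\subset\fp$. Hence
$\Psi(\cZ_0)\leqslant\Psi(\cZ)+3Q<\varepsilon N$.

{\it Step 4: the limit of the centres.} Assume that $\fp_0=\fp$
and that $\cZ_0$ is regular. Let $(F_0,D_0)$ be a very general
member of $\cZ_0$. By Theorem 0.1, $F_0$ is normal. After a finite
base change, $(F_0,D_0)$ is the limit of pairs
$$
(F_t,D_t)=b_t(F_{x(t)},D_{x(t)}),\qquad x(t)\in X_1,
$$
over a smooth curve. Since $\fp_0=\fp$, the divisors $\tF_t$ tend
to $\tF_0$.

The limit of the cycles $b_t\overline Y_{x(t)}$ has a component
$Y_0$ with $\dim\pi(Y_0)\geqslant M-k$. It lies in a component of
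$V_0$. By $(*)$, that component is the closure of a stratum
$O'\subset\overline O$. Now $Y_0\subset\tF_0\cap\overline{O'}$ and
$\dim Y_0\geqslant\dim O'-1$. By Proposition 2.2,
$$
Y_0=\tF_0\cap\overline{O'},
$$
and this intersection is reduced. So $\tF_0\cap\overline O$ is
smooth at the generic point of $Y_0$. A limit of singular points
is singular, so (a) is impossible. Thus (b) holds.

{\it Step 5: comparison of the Newton functions.} Let $({\cal
F},{\cal D})$ be the total space of the pairs $(F_t,D_t)$, and put
${\mathfrak C}={\cal J}({\cal F},\frac{\lambda M+1}{n}{\cal D})$.
By generic restriction, ${\mathfrak C}\cO_{F_t}=\fc_t$ for general
$t$. By the restriction theorem, $\fc_0\subset{\mathfrak
C}\cO_{F_0}$.

The total space of the divisors $\tF_t$ is normal, and the
$T_\rho$ have no vertical components on it. So there ${\mathfrak
C}$ generates an ideal of the form ${\mathfrak C}'\cdot\cO(-T_m)$.
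By (b), the ideal sheaf ${\mathfrak C}'$ vanishes on $b_tY_{x(t)}$
for general $t$, hence on $Y_0$. Restricting to $t=0$, we get
$$
\fc_0\,\cO_{\tF_0}\subset I_{Y_0}\cdot\cO_{\tF_0}(-T_m).
$$
In particular $Y_0\neq\tF_0$, so the cone of $O'$ is non-zero. We
conclude that $m_0\geqslant m$, with strict inequality in the
relative interior of that cone. The function $p$ has not changed,
so the same holds for $\varphi_0$ and $\varphi$.
Q.E.D.\vspace{0.3cm}

{\bf 3.5. End of the proof.} Suppose that Theorem 0.2 fails. By
Theorem 0.1, for some $n$ there is then a family $\cZ$ with
$\codim(Z\subset\cP)<10^{-6}N$. It satisfies $\Psi(\cZ)<3\cdot
10^{-6}N$.

We modify the family repeatedly. If the current family is large
and not regular, we apply Proposition 3.2. If it is large, regular
and degenerate, we apply Proposition 3.4. Let us bound the number
of steps.

The ideal $\fp$ never increases and is determined by the monomials
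in $y$ of degree at most $M$ that it contains. So it takes at most
$(M+1)^k$ values. By Proposition 2.3, the Newton function is
determined by the set
$$
\{\beta\in\ZZ^k_{\geqslant 0}\mid|\beta|\leqslant d',\
\beta\cdot\omega\geqslant\varphi(\omega)\mbox{ for all }\omega\}.
$$
This set has at most $M^{2k}$ elements and shrinks when $\varphi$
increases. So $\fp$ decreases after at most $M^{2k}+2$ steps, and
there are at most $M^{4k}$ steps in all.

Throughout the process
$$
\Psi+3Q\leqslant 3\cdot 10^{-6}N+3(M^{4k}+1)2^{-M/30}N
<\varepsilon N,
$$
because $3\cdot 10^{-6}<\varepsilon$ and $k\log M=o(M)$. So the
family remains large, and the process stops at a large, regular,
non-degenerate family. By Proposition 2.4, its very general member
is canonical. By Proposition 3.1, it is not. This contradiction
proves Theorem 0.2. Q.E.D.\vspace{0.1cm}

{\bf Proof of Theorem 0.3.} Let ${\cal U}\subset\cP$ be the
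constructible set of equations of terminal hypersurfaces with
$\codim(\Sing F\subset F)\geqslant 7$. These are factorial Fano
varieties of Picard number 1. In families of such varieties,
birational superrigidity is a constructible condition
(\cite[Corollary 7.8]{SC}; see also \cite[Section 1]{Z2}). So
$\cP\setminus({\cal U}\cap{\cal F}_{\rm srigid})$ is
constructible. By Theorems 0.1 and 0.2, its closure has no
component of codimension less than $10^{-6}N$. This gives the
lower bound.

For the upper bound let $M\geqslant 5$. A general hypersurface
with a point of multiplicity $M-2$ has the affine equation
$$
q_{M-2}+q_{M-1}+q_M=0,
$$
where $q_i$ is a general form of degree $i$ in $u_1,\dots,u_M$.
The origin is its only singular point. So these hypersurfaces form
a set of codimension $\binom{2M-3}{M}-M$.

The blow up of the origin has an exceptional divisor of
discrepancy 1. Along it, the polynomials
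$$
q_{M-2}+q_{M-1},\quad u_1q_{M-2},\quad\dots,\quad u_Mq_{M-2}
$$
have order at least $M$. They span a subsystem of $|(M-1)H|$
without fixed components. So the hypersurface is not birationally
superrigid. Finally,
$$
\binom{2M-3}{M}=\frac{M-2}{8M-4}\,N<\frac N8.
$$
Q.E.D.


\end{document}
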